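\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath,mathtools}
\usepackage{titlesec}
\usepackage{enumitem}
\usepackage[top=3cm,bottom=3cm,left=3.1cm,right=3.1cm]{geometry}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont}{\thesubsection.}{0.5em}{\textbf}[]

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Expl}[Lem]{Example}
\newenvironment{proof}[1][Proof]{\textrm{\em #1.} }{\hfill$\Box$\medskip\medskip}

\newcommand\Gin{\operatorname{Gin}}
\newcommand\ini{\operatorname{in}}
\newcommand\reg{\operatorname{reg}}
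\newcommand\chara{\operatorname{char}}
\newcommand\depth{\operatorname{depth}}
\newcommand\ZZ{\mathbb{Z}}

\begin{document}

\title{\bf\normalsize\MakeUppercase{Generic initial ideals of joins and the failure of}\\ \MakeUppercase{symmetric shifting in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetric algebraic shifting and its vector-spread generalization are defined in characteristic zero, where generic initial ideals are strongly stable. We prove that this hypothesis cannot be dropped for squarefree monomial ideals, and we find its exact replacement. The generic initial ideals of all simplicial complexes of dimension $k-1$ are strongly stable if and only if the characteristic is zero or larger than $k$. In every positive characteristic we exhibit matroid complexes, flag polytopes, normal toric varieties and smooth projectively normal curves, all defined by quadrics, whose generic initial ideals are not even stable. Symmetric shifting can then produce a complex which is not shifted and has larger dimension than the original one. The main tool is a computation of general linear sections of joins.
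\blfootnote{\emph{Keywords:} generic initial ideals, algebraic shifting, strongly stable ideals, vector-spread ideals, positive characteristic, Stanley--Reisner rings.}
\end{abstract}

\section*{Introduction}

\textit{Symmetric algebraic shifting} was introduced by Kalai \cite{K1,K2} and was put into the language of monomial ideals by Aramova, Herzog and Hibi \cite{AHH}, see also \cite[Chapter 11]{HH}. Let $I\subset S=K[x_1,\dots,x_n]$ be a squarefree monomial ideal. One first passes to the generic initial ideal $\Gin(I)$ for the reverse lexicographic order. Then one makes its generators squarefree by the rule
$$
x_{j_1}x_{j_2}\cdots x_{j_\ell}\ \longmapsto\ x_{j_1}x_{j_2+1}\cdots x_{j_\ell+\ell-1}\qquad(j_1\le\dots\le j_\ell).
$$
The resulting ideal $I^s$ is squarefree strongly stable and has the Hilbert function of $I$. Building on the $t$-spread ideals of Ene, Herzog and Qureshi \cite{EHQ}, Ficarra \cite{F} extended the second step to an arbitrary vector ${\bf t}$ of gaps, and obtained a ${\bf t}$-spread strongly stable ideal $I^{s,{\bf t}}$.

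The second step is combinatorial, and the Betti numbers of vector-spread strongly stable ideals do not depend on the field \cite[Corollary 5.2]{F}. Nevertheless, these constructions assume $\chara K=0$. The reason lies in the first step: in characteristic $p$ a generic initial ideal is only known to be \textit{Borel-fixed}, and such ideals need not be strongly stable \cite{P}. The standard example is $(x_1^p,x_2^p)$.

This example is far from being reduced, and there are reasons to expect better behaviour from a Stanley--Reisner ideal. Its quotient ring is $F$-split. Exterior shifting works over every infinite field \cite{AHH0,K2}. Componentwise linear ideals have stable generic initial ideals in every characteristic \cite{CHH}. Moreover, generic linear sections of Stanley--Reisner rings have been used with success in positive characteristic, by Murai \cite{M} and in the anisotropy proof of the $g$-theorem \cite{PP,KX}. Thus one is led to ask whether $\Gin(I)$ is strongly stable for every squarefree monomial ideal over every infinite field. If so, symmetric shifting would be available in all characteristics. Caviglia and Sbarra \cite{CS} constructed a strongly stable substitute for $\Gin(I)$, but to our knowledge the question about $\Gin(I)$ itself has not been answered.\smallskip

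In this paper we show that the answer is negative in every positive characteristic, and we determine the exact threshold.\medskip

\noindent\textbf{Theorem \ref{thm:threshold}.} \textit{Let $K$ be an infinite field and $k\ge1$. The following are equivalent.}
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item \textit{$\chara K=0$ or $\chara K>k$.}
\item \textit{$\Gin(I)$ is strongly stable for all graded ideals $I$ with $\reg(S/I)\le k$.}
\item \textit{$\Gin(I_\Delta)$ is strongly stable for all simplicial complexes $\Delta$ of dimension $k-1$.}
\item \textit{$\Gin(I_\Delta)$ is stable for all flag matroid complexes $\Delta$ of dimension $k-1$.}
\item \textit{$\Gin(I)$ is stable for all toric prime ideals $I$ generated by quadrics such that $\reg(S/I)\le k$.}
\end{enumerate}

That (i) implies the other conditions follows easily from \cite{BS,P}, compare \cite{ERT}. The new part is the converse. It says that quadratic squarefree ideals and quadratic prime ideals lose stability as early as an arbitrary ideal can. In characteristic $p$ this happens when $\reg(S/I)=p$, whereas $S/(x_1^p,x_2^p)$ has regularity $2p-2$. Stability also fails for flag simplicial polytopes and for smooth projectively normal curves (Corollary \ref{cor:families}).

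For shifting theory we obtain the following.\medskip

\noindent\textbf{Theorem \ref{thm:shifting}.} \textit{Let $\chara K=p>0$, and let $I$ be the Stanley--Reisner ideal of the join of $p$ sets of $m$ points, where $m\ge p$ and $\binom{m-p+2}{2}\ge2m$. Then}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item \textit{for every ${\bf t}\in\ZZ_{\ge0}^{p}$, the ideal $I^{s,{\bf t}}$ is not ${\bf t}$-spread strongly stable;}
\item \textit{$I^s$ is an ideal of $S$ with $\dim S/I^s>\dim S/I$. In particular, $I$ and $I^s$ have different Hilbert functions.}
\end{enumerate}

For $p=2$ the first such complex is the graph $K_{5,5}$.\smallskip

Both theorems come from one computation. Take a join of $k$ sparse graphs with $m$ vertices each, and cut its Stanley--Reisner ring by $q$ general linear forms, where $q$ is at least of order $\sqrt m+k$. We prove that the degree $k$ component of the quotient is a tensor product of $k$ spaces of dimension $\max\{m-q,0\}$, one for each graph (Theorem \ref{thm:section}). For $k=2$, in the language of stresses \cite{L}, this goes back to the work of Bolker and Roth \cite{BR} and of Whiteley \cite{W} on bipartite frameworks, and the first step of our proof is their argument written in the ring. For $q=m-1$ the component is a line, and products of linear forms are evaluated in it by a permanent. A permanent with $p$ equal columns vanishes in characteristic $p$, and this destroys stability.\smallskip

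The paper is organized as follows. Section \ref{sec1} collects the known facts that we use. In Section \ref{sec2} we compute the linear sections of joins, over an arbitrary infinite field. Section \ref{sec3} translates the result into generic initial ideals and contains the proof of Theorem \ref{thm:threshold}. Section \ref{sec4} deals with shifting. Our results locate the limit of the existing theory. They do not describe all the Borel-fixed ideals which are generic initial ideals of squarefree ideals, and they do not provide a new shifting operation.

\section{Preliminaries}\label{sec1}

\subsection{Generic initial ideals.} Throughout, $K$ is an infinite field and $S=K[x_1,\dots,x_n]$ is standard graded. A property holds for a \textit{general} object if it holds on a non-empty Zariski open set of such objects. We use the reverse lexicographic order with $x_1>\dots>x_n$. For a monomial ideal $J$, we denote by $G(J)$ its minimal monomial generating set.

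The ideal $J$ is \textit{strongly stable} if $x_ju/x_i\in J$ whenever $u\in J$ is a monomial, $x_i$ divides $u$ and $j<i$. It is enough to check this for $u\in G(J)$. The ideal is \textit{stable} if the condition holds when $i$ is the largest index of a variable dividing $u$ \cite{EK}.

Let $I\subset S$ be a graded ideal and let $y=(y_1,\dots,y_n)$ be a basis of $S_1$. We write $\ini_y(I)$ for the initial ideal of $I$ in the coordinates $y$, with $y_i$ renamed $x_i$. For general $y$ this is $\Gin(I)$. The following facts hold in every characteristic.
\begin{enumerate}[label=(G\arabic*),itemsep=1pt]
\item Let $u\in\Gin(I)$ be a monomial in which $x_i$ has exponent $a$, and let $j<i$. If $\binom ab\ne0$ in $K$, then $(x_j/x_i)^bu\in\Gin(I)$. See \cite{P} and \cite[Theorems 15.20 and 15.23]{E}.
\item Let $U=\langle y_{s+1},\dots,y_n\rangle$. The initial ideal of the image of $I$ in $S/(U)=K[y_1,\dots,y_s]$ is spanned by the monomials of $\ini_y(I)$ in the first $s$ variables \cite[Proposition 15.12]{E}.
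\item $\reg\Gin(I)=\reg I$, and $\reg S/(I+(U))\le\reg S/I$ for a general subspace $U\subset S_1$. If $\depth S/I\ge e$, then no monomial in $G(\Gin(I))$ involves the last $e$ variables. See \cite{BS} and \cite[Theorem 15.13, Section 20.5]{E}.
\end{enumerate}
The case $b=1$ of (G1) shows that $\Gin(I)$ is strongly stable when $\chara K=0$.

\subsection{Stanley--Reisner rings.} For a simplicial complex $\Delta$ we denote by $I_\Delta$ its Stanley--Reisner ideal and by $K[\Delta]$ its Stanley--Reisner ring. One has $\reg K[\Delta]\le\dim\Delta+1$ by Hochster's formula \cite{HH}. The Stanley--Reisner ring of a join is the tensor product of those of its factors. A graph $G$ is regarded as a complex of dimension at most one. If $v$ is a vertex of $G$, then $N[v]$ consists of $v$ and its neighbours. So $x_vx_w\ne0$ in $K[G]$ if and only if $w\in N[v]$.

\subsection{Shifting operators.} Let ${\bf t}=(t_1,\dots,t_{d-1})\in\ZZ_{\ge0}^{d-1}$. A monomial $x_{j_1}\cdots x_{j_\ell}$ with $j_1\le\dots\le j_\ell$ and $\ell\le d$ is \textit{${\bf t}$-spread} if $j_{a+1}-j_a\ge t_a$ for all $a$. Its \textit{initial segments} are the monomials $x_{j_1}\cdots x_{j_c}$ with $c\le\ell$. An ideal generated by ${\bf t}$-spread monomials is \textit{${\bf t}$-spread strongly stable} if it satisfies the condition of strong stability whenever both $u$ and $x_ju/x_i$ are ${\bf t}$-spread. We shall use \cite[Lemma 2.6]{F}:
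\begin{enumerate}
\item[(S)] A ${\bf t}$-spread monomial lying in a ${\bf t}$-spread strongly stable ideal has an initial segment which is a minimal generator of that ideal.
\end{enumerate}
For $j_1\le\dots\le j_\ell$ and $\ell\le d$ we set
$$
\sigma_{\bf t}(x_{j_1}\cdots x_{j_\ell})=\prod_{a=1}^{\ell}x_{j_a+t_1+\dots+t_{a-1}}.
$$
This map is injective and takes initial segments to initial segments. If $\Gin(I)$ is generated in degrees at most $d$, we define
$$
I^{s,{\bf t}}=\big(\sigma_{\bf t}(u):u\in G(\Gin(I))\big)
$$
in a polynomial ring with enough variables. For ${\bf t}=(1,\dots,1)$ we write $\sigma$ and $I^s$.

\section{General linear sections of joins}\label{sec2}

We first show that few linear forms are needed to generate all the quadrics on a sparse graph.

\begin{Lem}\label{lem:quadrics}
Let $G$ be a graph with $N$ vertices and maximum degree at most two. Assume that $r\ge6\sqrt N+14$, or that $G$ has no edges and $\binom{r+1}{2}\ge N$. Then the products $u_iu_j$ of $r$ general linear forms $u_1,\dots,u_r$ span $K[G]_2$.
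\end{Lem}
\begin{proof}
If $G$ has no edges, the statement says that $N$ general points of $K^r$ impose independent conditions on quadrics. This is true for $N\le\binom{r+1}{2}$.

In the other case, it is enough to find one suitable list of at most $6\sqrt N+14$ forms, because the spanning condition is open. Let $c=\lceil\sqrt N/3\rceil$. Each vertex has at most four other vertices within distance two. Hence the vertex set splits into five classes, in each of which the sets $N[w]$ are pairwise disjoint. We divide each class into \textit{blocks} of at most $c$ vertices, using at most $N/c+5\le3\sqrt N+5$ blocks in all.

For a block $B$, let $N[B]=\bigcup_{w\in B}N[w]$. This set has at most $3c$ elements, and a given vertex lies in $N[B]$ for at most three blocks $B$. So we can colour the vertices greedily with $9c\le3\sqrt N+9$ colours in such a way that no colour is repeated within any $N[B]$.

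Let $w_B$ be the sum of the variables in the block $B$, and let $z_a$ be the sum of the variables of colour $a$. In $K[G]$, the product $z_aw_B$ is the sum of the monomials $x_vx_w$ with $w\in B$, $v\in N[w]$ and $v$ of colour $a$. There is at most one such $v$, and for this $v$ there is at most one such $w$. Thus $z_aw_B$ is zero or a single monomial. Every non-zero quadratic monomial $x_vx_w$ of $K[G]$ arises in this way: take the block of $w$ and the colour of $v$.
\end{proof}

Now we introduce the ideals to which our computation applies. Let $k\ge2$ and $n=km$. We partition the index set of the variables of $S$ into \textit{parts} $V_1,\dots,V_k$ of size $m$. Let $W_i\subset S_1$ be the span of the variables in the $i$th part, and let $K[W_i]$ be the subring they generate.

\begin{Def}\label{def:sparse}
\rm A \textit{sparse join of type $(k,m)$} is an ideal $I=I_1S+\dots+I_kS$, where each $I_i\subset K[W_i]$ is a graded ideal whose initial ideal, for some monomial order, is $I_{G_i}$ for a graph $G_i$ with vertex set $V_i$ and maximum degree at most two. An integer $q\le n$ is \textit{admissible} for $I$ if
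$$
q\ \ge\ 6\sqrt{2m}+3k+8,
$$
or if no $G_i$ has an edge, $q\ge k-1$ and $\binom{q-k+3}{2}\ge2m$.
\end{Def}

For fixed $k$, the integer $q=m-1$ is admissible as soon as $m$ is large enough.

We write $u=u^{(1)}+\dots+u^{(k)}$ for the decomposition of a linear form with $u^{(i)}\in W_i$. If $U\subset S_1$ is a subspace, then $U_i$ denotes its projection to $W_i$. Finally, we set
$$
Q=(W_1)^2+\dots+(W_k)^2.
$$
Every sparse join is contained in $Q$. We have $(S/Q)_k=W_1\otimes\dots\otimes W_k$ and $(S/Q)_{k-1}=\bigoplus_i\bigotimes_{j\ne i}W_j$. On the $i$th summand, multiplication by $u$ is multiplication by $u^{(i)}$. Therefore
\begin{equation}\label{eq:tensor}
\big(S/(Q+(U))\big)_k\ =\ W_1/U_1\otimes\dots\otimes W_k/U_k.
\end{equation}

The following theorem is the main result of this section.

\begin{Thm}\label{thm:section}
Let $I$ be a sparse join of type $(k,m)$, let $q$ be admissible, and let $U\subset S_1$ be a general subspace of dimension $q$. Then $(I+(U))_k=(Q+(U))_k$. Consequently,
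$$
\big(S/(I+(U))\big)_k\ =\ W_1/U_1\otimes\dots\otimes W_k/U_k,
$$
and this space has dimension $\max\{m-q,0\}^k$.
\end{Thm}
\begin{proof}
Assume first that $I_i=I_{G_i}$ for all $i$, so that $R=S/I$ is the Stanley--Reisner ring of the join of the graphs. We set $\nu=k-2$ if no $G_i$ has an edge, and $\nu=3(k-2)$ otherwise. By admissibility, $r=q-\nu$ satisfies the hypothesis of Lemma \ref{lem:quadrics} for every disjoint union $G_a\sqcup G_b$.

We claim that a general $U$ has the following two properties, for each set $Z$ of at most $\nu$ vertices.
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item The coefficients of a form in $U$ at the vertices of $Z$ can be prescribed arbitrarily.
\item Let $U_Z\subseteq U$ consist of the forms whose coefficients on $Z$ are zero. If $a\ne b$ and $Z$ is disjoint from $V_a\cup V_b$, then the pairs $(u^{(a)}w^{(a)},u^{(b)}w^{(b)})$ with $u,w\in U_Z$ span $K[G_a]_2\oplus K[G_b]_2$.
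\end{enumerate}
Indeed, describe $U$ by a list of $q$ linear forms. Property (1) is a non-empty open condition on this list. Where it holds, $U_Z$ is the kernel of a matrix of constant rank, so (2) is open too. To see that (1) and (2) can hold together, take the variables indexed by $Z$, followed by $q-|Z|$ forms given by Lemma \ref{lem:quadrics} for $G_a\sqcup G_b$. There are only finitely many choices of $Z,a,b$, and the claim follows.

We say that a monomial \textit{meets} a part if it is divisible by a variable of that part. The space $Q_k$ is spanned by the monomials of degree $k$ which meet at most $k-1$ parts. We have to show that each such monomial $\mu$ lies in $UR$. We may assume that $\mu\ne0$ in $R$, and we use descending induction on the number of parts met by $\mu$.\smallskip

\textsc{Case 1.} Suppose that $\mu$ meets exactly $k-1$ parts. Then it misses one part $V_b$, and $\mu=\mu_a\mu'$, where $\mu_a$ is a quadratic monomial in a part $V_a$ and $\mu'$ has one variable from each of the remaining $k-2$ parts. Let $Z$ be the set of vertices $v$ in those $k-2$ parts such that $x_v\mu'\ne0$ in $R$. Then $|Z|\le\nu$. For $u\in U_Z$ we have $u\mu'=(u^{(a)}+u^{(b)})\mu'$ in $R$, that is,
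$$
u^{(a)}\mu'\equiv-u^{(b)}\mu'\pmod{UR}.
$$
We apply this congruence to $u$ and then to $w$, where $u,w\in U_Z$, and obtain
$$
\big(u^{(a)}w^{(a)}-u^{(b)}w^{(b)}\big)\mu'\in UR.
$$
By (2), $(f-g)\mu'\in UR$ for all $f\in K[G_a]_2$ and $g\in K[G_b]_2$. Taking $f=\mu_a$ and $g=0$ gives $\mu\in UR$.\smallskip

\textsc{Case 2.} Suppose that $\mu$ meets at most $k-2$ parts. It has degree at least two in one of them. So we can write $\mu=x_v\mu'$, where $\mu'$ meets the same parts as $\mu$. Let $Z$ be the set of vertices $w$ in these parts such that $x_w\mu'\ne0$ in $R$. In each part, $Z$ is contained in $N[w_0]$ for any vertex $w_0$ of that part occurring in $\mu'$. Hence $|Z|\le\nu$. Moreover $v\in Z$.

By (1), there is $u=\sum_wc_wx_w\in U$ with $c_v=1$ and $c_w=0$ for $w\in Z\setminus\{v\}$. Then
$$
u\mu'=\mu+\sum_wc_wx_w\mu'
$$
in $R$, where $w$ runs through the parts which $\mu$ does not meet. Each monomial $x_w\mu'$ in the sum meets exactly one more part than $\mu$, hence at most $k-1$ parts. By induction it lies in $UR$. Therefore so does $\mu$.\smallskip

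This proves the theorem for $I^0=I_{G_1}S+\dots+I_{G_k}S$. Now let $I$ be an arbitrary sparse join. The ideals $I_i$ involve disjoint sets of variables, so $I^0$ is an initial ideal of $I$. Thus there is a one-parameter group $\gamma(\tau)$ of diagonal substitutions such that $\gamma(\tau)I_k$ tends to $I^0_k$ in the Grassmannian as $\tau\to0$. Fix a general $U$. For all but finitely many $\tau$,
$$
\dim_K\big(S/(\gamma(\tau)I+(U))\big)_k\ \le\ \dim_K\big(S/(I^0+(U))\big)_k\ =\ \max\{m-q,0\}^k.
$$
Hence $\dim_K(S/(I+(U')))_k\le\max\{m-q,0\}^k$ for $U'=\gamma(\tau)^{-1}U$, and then, by semicontinuity, for a general $U'$. Since $I\subseteq Q$, the assertion follows from (\ref{eq:tensor}).
\end{proof}

\begin{Rem}\label{rem:count}
\rm By (G2), Theorem \ref{thm:section} says that exactly $\max\{m-q,0\}^k$ monomials of degree $k$ in $x_1,\dots,x_{n-q}$ lie outside $\Gin(I)$. This number is the same in all characteristics. We shall see that the monomials are not.
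\end{Rem}

\section{Generic initial ideals which are not stable}\label{sec3}

For $q=m-1$ there is a single monomial in Remark \ref{rem:count}. We can identify it.

\begin{Thm}\label{thm:gin}
Let $I$ be a sparse join of type $(k,m)$ for which $m-1$ is admissible, and let $s=n-m+1$. Then $\Gin(I)$ contains all monomials of degree $k$ in $x_1,\dots,x_s$, except for one monomial $w$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item If $\chara K=0$ or $\chara K>k$, then $w=x_s^k$.
\item If $0<\chara K=p\le k$, write $k=c(p-1)+r$ with $0\le r<p-1$. Then
$$
w\ =\ x_{s-c}^{\,r}\,x_{s-c+1}^{\,p-1}\cdots x_{s-1}^{\,p-1}x_s^{\,p-1},
$$
and $\Gin(I)$ is not stable.
\end{enumerate}
\end{Thm}
\begin{proof}
The bases $y$ with $\ini_y(I)=\Gin(I)$ contain a dense open set. So we can choose a subspace $U$ of dimension $m-1$, with a basis $y_{s+1},\dots,y_n$, such that Theorem \ref{thm:section} holds for $U$, and such that $\ini_y(I)=\Gin(I)$ for general $y_1,\dots,y_s$.

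Each $W_i/U_i$ has dimension one. Let $\lambda_i:S_1\to W_i\to W_i/U_i\cong K$ be the resulting linear functional. The $\lambda_i$ are linearly independent and vanish on $U$. By Theorem \ref{thm:section}, the space $(I+(U))_k$ is the kernel of the linear map $\varphi:S_k\to K$ given on products of linear forms by
$$
\varphi(z_1\cdots z_k)\ =\ \sum_{\pi\in\mathfrak S_k}\ \prod_{i=1}^k\lambda_i(z_{\pi(i)}).
$$
For a monomial $y^{\bf a}=y_1^{a_1}\cdots y_s^{a_s}$ of degree $k$, this becomes
\begin{equation}\label{eq:permanent}
\varphi(y^{\bf a})\ =\ a_1!\cdots a_s!\ \sum_{f}\ \prod_{i=1}^k\lambda_i(y_{f(i)}),
\end{equation}
where $f$ runs through the maps $\{1,\dots,k\}\to\{1,\dots,s\}$ with $|f^{-1}(j)|=a_j$ for all $j$.

As $y_1,\dots,y_s$ vary, $(\lambda_i(y_j))$ runs through all $k\times s$ matrices. The sum in (\ref{eq:permanent}) is a non-empty sum of distinct monomials in the entries of this matrix, so it is a non-zero polynomial. Therefore, for general $y_1,\dots,y_s$,
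$$
\varphi(y^{\bf a})\ne0\quad\Longleftrightarrow\quad a_1!\cdots a_s!\ne0\ \text{ in }K.
$$

Let $y^{\bf b}$ be the smallest monomial of degree $k$ in $y_1,\dots,y_s$ with $\varphi(y^{\bf b})\ne0$. Every smaller monomial lies in $\ker\varphi$. Every larger monomial $y^{\bf a}$ is the initial term of
$$
y^{\bf a}-\frac{\varphi(y^{\bf a})}{\varphi(y^{\bf b})}\,y^{\bf b}\ \in\ \ker\varphi.
$$
Since $\ker\varphi$ is a hyperplane, (G2) shows that $w=x^{\bf b}$ is the only monomial of degree $k$ in $x_1,\dots,x_s$ outside $\Gin(I)$.

To find ${\bf b}$, one makes $b_s$ as large as possible, then $b_{s-1}$, and so on. In case (a) there is no constraint on the exponents. In case (b) they must be at most $p-1$. This gives the two formulas; note that $s=(k-1)m+1>k$.

In case (b) we have $x_s^k\in\Gin(I)$, and $x_s$ divides $w$. We can pass from $x_s^k$ to $w$ by replacing one factor $x_s$ at a time by a variable of smaller index, and $x_s$ divides all the intermediate monomials. A stable ideal containing $x_s^k$ would thus contain $w$.
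\end{proof}

\begin{Cor}\label{cor:families}
Let $0<\chara K=p\le k$ and let $m$ be sufficiently large. Each of the following ideals is generated by quadrics and defines a Cohen--Macaulay ring, and its generic initial ideal is not stable.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item The Stanley--Reisner ideal of the join of $k$ sets of $m$ points, which is a flag matroid complex of dimension $k-1$.
\item The Stanley--Reisner ideal of the join of $k$ cycles of length $m$, which is the boundary of a flag simplicial polytope of dimension $2k$.
\item The ideal of the join of $k$ rational normal curves of degree $m-1$ in independent linear spaces, which is a projectively normal toric variety.
\item For $K$ algebraically closed, the ideal of the section of the variety in \textup{(c)} by $2k-2$ general hyperplanes, which is a smooth irreducible projectively normal curve.
\end{enumerate}
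In cases \textup{(a)}, \textup{(c)} and \textup{(d)} the quotient ring has regularity $k$.
\end{Cor}
\begin{proof}
The ideals in (a) and (b) are sparse joins by definition. The ideal of a rational normal curve has the lexicographic initial ideal $(x_ax_b:b-a\ge2)$. This is the $2$-spread Veronese ideal of degree two, and also the Stanley--Reisner ideal of a path. So (c) is a sparse join too, and Theorem \ref{thm:gin}(b) applies to all three ideals. Their quotient rings are tensor products of Cohen--Macaulay quadratic algebras, and in (a) and (c) each factor has regularity one. In (c) each factor is a normal semigroup ring, hence so is the product.

The variety in (c) is normal of dimension $2k-1$, so its singular locus has dimension at most $2k-3$. By Bertini's theorem, the section in (d) is a smooth curve. The quotient of the coordinate ring by the $2k-2$ linear forms is Cohen--Macaulay of dimension two, has regularity $k$, and is regular outside its graded maximal ideal. Hence it is a normal domain. By (G2), the generic initial ideal of the curve is spanned by the monomials of the generic initial ideal of (c) in the first $n-2k+2$ variables. For $m-1\ge2k-2$ these variables include $x_1,\dots,x_s$. So this ideal contains $x_s^k$ but not $w$, and it is not stable.
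\end{proof}

\begin{Expl}\label{ex:K55}
\rm Let $I\subset K[x_1,\dots,x_{10}]$ be the Stanley--Reisner ideal of the complete bipartite graph $K_{5,5}$. Here $k=2$ and $m=5$, and $q=4$ is admissible because $\binom52=10=2m$. The ideal $I$ has $20$ quadratic generators, and there are $21$ quadratic monomials in $x_1,\dots,x_6$. By Theorem \ref{thm:gin}, the quadratic monomials of $\Gin(I)$ are exactly
$$
\begin{array}{ll}
\text{those in }x_1,\dots,x_6\text{ other than }x_6^2,&\text{if }\chara K\ne2,\\[2pt]
\text{those in }x_1,\dots,x_6\text{ other than }x_5x_6,&\text{if }\chara K=2.
\end{array}
$$
\end{Expl}

The next proposition shows that these examples have the smallest possible regularity. It is close to known results \cite{BS,ERT,P}, and we include the short proof.

\begin{Prop}\label{prop:large}
Let $I\subset S$ be a graded ideal and $\chara K=p\ge\reg I$. Then $\Gin(I)$ is strongly stable.
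\end{Prop}
\begin{proof}
Let $u\in G(\Gin(I))$, let $x_i$ divide $u$, and let $j<i$. If the exponent of $x_i$ in $u$ is not divisible by $p$, then $x_ju/x_i\in\Gin(I)$ by (G1).

Otherwise $u=x_i^p$, because $\deg u\le\reg I\le p$ by (G3). By (G1), $\Gin(I)$ contains $x_1^p,\dots,x_i^p$. By (G2), the ring $S/(I+(U))$ has finite length for a general $U$ of dimension $n-i$. Its regularity is at most $p-1$ by (G3), so it vanishes in degree $p$. Using (G2) again, we see that $\Gin(I)$ contains every monomial of degree $p$ in $x_1,\dots,x_i$. In particular, it contains $x_ju/x_i$.
\end{proof}

We can now prove our first main result. In its statement the number of variables is arbitrary.

\begin{Thm}\label{thm:threshold}
Let $K$ be an infinite field and $k\ge1$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\chara K=0$ or $\chara K>k$.
\item $\Gin(I)$ is strongly stable for all graded ideals $I$ with $\reg(S/I)\le k$.
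\item $\Gin(I_\Delta)$ is strongly stable for all simplicial complexes $\Delta$ of dimension $k-1$.
\item $\Gin(I_\Delta)$ is stable for all flag matroid complexes $\Delta$ of dimension $k-1$.
\item $\Gin(I)$ is stable for all toric prime ideals $I$ generated by quadrics such that $\reg(S/I)\le k$.
\end{enumerate}
\end{Thm}
\begin{proof}
Since $\reg I=\reg(S/I)+1$, the implication (i)$\implies$(ii) follows from (G1) in characteristic zero and from Proposition \ref{prop:large} otherwise. The bound $\reg K[\Delta]\le\dim\Delta+1$ gives (ii)$\implies$(iii). The implications (iii)$\implies$(iv) and (ii)$\implies$(v) are clear. If (i) fails, then $2\le\chara K\le k$, and parts (a) and (c) of Corollary \ref{cor:families} show that (iv) and (v) fail.
\end{proof}

\section{Shifting in positive characteristic}\label{sec4}

Suppose that $\Gin(I)$ is strongly stable. Then $I^{s,{\bf t}}$ is ${\bf t}$-spread strongly stable and has the graded Betti numbers of $\Gin(I)$, by \cite[Proposition 5.1 and Lemma 5.4]{F}. The proofs of these two statements do not use the characteristic. Hence, by Theorem \ref{thm:threshold}, the properties
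\begin{enumerate}[leftmargin=2.2cm,itemsep=0pt]
\item[$(\textup{Shift}_1)$] $I^{s,{\bf t}}$ is ${\bf t}$-spread strongly stable,
\item[$(\textup{Shift}_3)$] $I$ and $I^{s,{\bf t}}$ have the same Hilbert function
\end{enumerate}
hold in characteristic $p$ for all complexes of dimension at most $p-2$. Here the Hilbert functions are taken in a polynomial ring containing both ideals. In this section we show that both properties fail in dimension $p-1$.

We need a consequence of (G1).

\begin{Lem}\label{lem:lower}
Let $\chara K=p>0$, and let $u=x_{a_1}\cdots x_{a_c}\in\Gin(I)$, where $a_1\le\dots\le a_c$ and $c\le p$. Assume that $u$ is not the $p$th power of a variable. If $b_1<b_2\le\dots\le b_c$ and $b_\ell\le a_\ell$ for all $\ell$, then $x_{b_1}\cdots x_{b_c}\in\Gin(I)$.
\end{Lem}
\begin{proof}
Replace $a_1$ by $b_1$, then $a_2$ by $b_2$, and so on. After the first step, the index $b_1$ is smaller than all the other indices. So none of the monomials which occur is the $p$th power of a variable. Their degree is at most $p$, hence all their exponents are less than $p$. Thus each step is allowed by (G1).
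\end{proof}

\begin{Thm}\label{thm:shifting}
Let $\chara K=p>0$, and let $I$ be the Stanley--Reisner ideal of the join of $p$ sets of $m$ points, where $m\ge p$ and $\binom{m-p+2}{2}\ge2m$. Then
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item for every ${\bf t}\in\ZZ_{\ge0}^{p}$, the ideal $I^{s,{\bf t}}$ is not ${\bf t}$-spread strongly stable;
\item $I^s$ is an ideal of $S$ with $\dim S/I^s>\dim S/I$. In particular, $I$ and $I^s$ have different Hilbert functions.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $J=\Gin(I)$ and $s=n-m+1$. The ring $S/I$ is Cohen--Macaulay of dimension $p$ and regularity $p$. By (G3), the monomials in $G(J)$ have degree at most $p+1$ and involve only $x_1,\dots,x_{n-p}$. So $I^{s,{\bf t}}$ is defined, and $I^s\subset S$. The hypothesis on $m$ says that $m-1$ is admissible. Theorem \ref{thm:gin}(b) with $k=p$ gives
\begin{equation}\label{eq:two}
x_s^p\in J\qquad\text{and}\qquad w=x_{s-1}x_s^{p-1}\notin J.
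\end{equation}

(a) Some power $x_s^a$ with $a\le p$ belongs to $G(J)$. It is an initial segment of $x_s^p$, so $\sigma_{\bf t}(x_s^p)\in I^{s,{\bf t}}$. The monomial $\sigma_{\bf t}(w)=x_{s-1}\,\sigma_{\bf t}(x_s^p)/x_s$ is ${\bf t}$-spread. If $I^{s,{\bf t}}$ were ${\bf t}$-spread strongly stable, it would contain $\sigma_{\bf t}(w)$. By (S), an initial segment of $\sigma_{\bf t}(w)$ would then be equal to $\sigma_{\bf t}(u)$ for some $u\in G(J)$. But then $u$ would be an initial segment of $w$, against (\ref{eq:two}).\smallskip

(b) Let $i$ be the largest index such that $x_i^p\in J$. Then $s\le i\le n-p$. We have
\begin{equation}\label{eq:notin}
x_{i-1}x_i^{p-1}\notin J,
\end{equation}
for otherwise Lemma \ref{lem:lower} would give $w\in J$. Let $v=x_{i-1}x_i^p$, so that
$$
\sigma(v)=x_{i-1}\,x_{i+1}x_{i+2}\cdots x_{i+p}\in S.
$$
We claim that $\sigma(v)\notin I^s$. Suppose that $\sigma(u)$ divides $\sigma(v)$ for some $u\in G(J)$. Since $v$ is a proper multiple of $x_i^p\in J$, it is not a minimal generator, and so $c=\deg u\le p$. We distinguish two cases.\smallskip

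\textsc{Case 1.} The monomial $u$ is the $p$th power of a variable. Then the indices of $\sigma(u)$ are $p$ consecutive integers, and they can only be $i+1,\dots,i+p$. Thus $u=x_{i+1}^p$, which contradicts the choice of $i$.\smallskip

\textsc{Case 2.} The monomial $u$ is not the $p$th power of a variable. For each $\ell\le c$, the $\ell$th smallest index of $\sigma(u)$ is at least the $\ell$th smallest index of $\sigma(v)$. Subtracting $\ell-1$, we get the same inequality for $u$ and $v$. By Lemma \ref{lem:lower}, $x_{i-1}x_i^{c-1}\in J$, which contradicts (\ref{eq:notin}).\smallskip

So the squarefree monomial ideal $I^s$ does not contain the squarefree monomial $\sigma(v)$ of degree $p+1$. Therefore $\dim S/I^s\ge p+1>\dim S/I$.
\end{proof}

\begin{Expl}
\rm Let $\chara K=2$ and let $I$ be the ideal of $K_{5,5}$. By Example \ref{ex:K55}, we have $i=6$ in the previous proof, and $\sigma(x_5x_6^2)=x_5x_7x_8\notin I^s$. Thus the symmetric shift of this graph contains the two-dimensional face $\{5,7,8\}$.
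\end{Expl}

The failure of $(\textup{Shift}_1)$ cannot be repaired by relabelling the vertices. Nor does it help to apply $\sigma$ to all monomials of $\Gin(I)$ instead of its generators. The next example shows both, because it only involves quadrics.

\begin{Expl}
\rm Let $\chara K=2$, let $I\subset K[x_1,\dots,x_{14}]$ be the ideal of $K_{7,7}$, and let $J=\Gin(I)$. Both $q=6$ and $q=5$ are admissible. By Theorem \ref{thm:gin}, the only quadratic monomial in $x_1,\dots,x_8$ outside $J$ is $x_7x_8$. By Remark \ref{rem:count} with $q=5$, exactly three more quadratic monomials in $x_1,\dots,x_9$ lie outside $J$, and they are divisible by $x_9$.

In characteristic two, the square of every linear form lies in $Q$. So $x_9^2\in J$ by Theorem \ref{thm:section} and (G2). By (G1), the three monomials are therefore $x_6x_9$, $x_7x_9$ and $x_8x_9$.

A pair $\{a,b\}$ with $a<b$ is an edge of the complex defined by $I^s$ if and only if $x_ax_{b-1}\notin J$. Hence the edges on the vertices $7,8,9,10$ are exactly
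$$
\{7,9\},\qquad\{7,10\},\qquad\{8,10\}.
$$
They form an induced path with four vertices. In a shifted graph, any two vertices have nested neighbourhoods once these two vertices are disregarded. This fails for the end points $8$ and $9$ of the path. So the symmetric shift of $K_{7,7}$ in characteristic two is not isomorphic to any shifted complex.
\end{Expl}

We close with a question that our results leave open. In characteristic zero, the generic initial ideals of squarefree monomial ideals are described by the operator $\sigma$ \cite{AHH}. Which Borel-fixed ideals occur in characteristic $p$?

\end{document}
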